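\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Sharp bounds for recognizing finite matrix groups]
{Sharp bounds for recognizing finite matrix groups over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite subgroup of $\GL(n,\F_q(x_1,\ldots,x_m))$ with
generators of height at most $d$ embeds in $\GL(n,q^N)$, where
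$N=\binom{(n-1)d+m}{m}$, and that this field size is optimal when $dm>1$.
We give an algorithm that always constructs an isomorphic copy over a finite
field, in polynomial time if the transcendence degree is bounded. We also
decide finiteness over any finitely generated field in randomized polynomial
time, with the field as part of the input, and prove that this problem is
equivalent to symbolic determinant identity testing. Membership in finite
matrix groups over function fields of positive characteristic is shown to be
PSPACE-complete.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the cost of deciding whether a finitely generated matrix
group $G$ over an infinite field $\F$ is finite, and of transferring $G$ to a
finite field when it is. Detinko, Flannery, and O'Brien \cite{DFO} decide
finiteness by computing a presentation of a congruence image of $G$ and
evaluating its relators in $G$. They prove no bound on the running time. For
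finite $G$ they then search for a faithful congruence homomorphism. In
characteristic zero the first attempt succeeds. In positive characteristic
they bound neither the number of attempts nor the size of the finite field,
and they note that the search may not terminate if there is more than one
indeterminate. The method of \cite{DFO09} is also an unbounded search.

Our first result removes the search and determines the optimal field. Call
$d$ a bound on the height of the generators if it bounds the degrees of a
common denominator and of the corresponding numerators. We prove that a single
substitution embeds every finite subgroup of $\GL(n,\F_q(x_1,\ldots,x_m))$
with such generators in
\[
\GL(n,q^N),\qquad N=\binom{(n-1)d+m}{m}.
\]
If $dm>1$ then no smaller field suffices, even for abstract embeddings
(Theorem~\ref{Sharp}). We obtain an algorithm that constructs an isomorphic
copy of degree $n$ over any finitely generated field of positive
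characteristic (Theorem~\ref{Copy}). It runs in polynomial time for bounded
$m$, and is deterministic for fixed characteristic. For unbounded $m$, every
copy may have exponential size.

Finiteness testing has a longer history. Deterministic polynomial-time
algorithms are known over number fields \cite{BBR}, over univariate function
fields of characteristic zero \cite{RTB}, and over function fields of fixed
transcendence degree in positive characteristic \cite{Ivanyos}. The algorithms
of \cite{DF,DFO09} compare the enveloping algebras of $G$ and of a
specialization. That of \cite{DFO09} uses polynomially many function field
operations, whose bit cost is not estimated.

We give a test that uses only arithmetic and zero tests in $\F$. Its cost
does not depend on the size of the matrix entries or on the transcendence
degree (Theorem~\ref{Operations}); we know of no earlier bound of this kind,
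even over $\Q$. It yields a randomized polynomial-time algorithm for all
finitely generated fields at once, even if entries are given by straight-line
programs (Theorem~\ref{Random}). One would like this algorithm to be
deterministic. We do not achieve that, but we identify the obstacle exactly:
for explicit input, finiteness testing is equivalent to testing whether a
symbolic determinant is zero (Theorem~\ref{Equivalence}). Over $\Q$, a
deterministic polynomial-time solution of the latter problem would imply new
circuit lower bounds \cite{KI}.

The purpose of an isomorphic copy is to answer questions about $G$. In
positive characteristic we reduce order and membership to the order problem
over finite fields, in time polynomial in the input length and $\log|G|$
(Theorem~\ref{Output}). In terms of input length alone, membership is
PSPACE-complete (Theorem~\ref{Pspace}).

Section~\ref{Input} fixes conventions. Faithful congruence homomorphisms are
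constructed in Section~\ref{Faithful}, finiteness is treated in
Section~\ref{Finiteness}, and order and membership in Section~\ref{Order}.
The algorithms have not been implemented.

\section{Finitely generated linear groups as input}\label{Input}

Throughout, $S=\{g_1,\ldots,g_r\}\subseteq\GL(n,\F)$, $n\geq2$, and
$G=\langle S\rangle$. We may assume that $\F$ is an extension of finite degree
$e$ of $\LL=\PP(x_1,\ldots,x_m)$, where $\PP$ is $\Q$ or $\F_q$. In the latter
case $q$ is a power of the prime $p$, and $m\geq1$. The extension need not be
separable or simple. It is given by the multiplication table of an
$\LL$-basis containing $1$, and its elements are given by their coordinates.
Elements of $\LL$ are quotients of polynomials over $\Z$ or $\F_q$. We write
$E_{ij}$ for a matrix unit.

We allow two encodings of polynomials. A \emph{compressed} polynomial is given
by a division-free straight-line program. An \emph{explicit} polynomial is
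given as a product $A_1\cdots A_s$ of matrices with entries of degree at most
$1$, where $A_1$ is a row and $A_s$ is a column; that is, by an algebraic
branching program. Explicit input is a special case of compressed input.
Formulas, and lists of monomials with unary exponents, can be made explicit in
polynomial time. So can sums, products, entries of matrix products, and
determinants formed from explicit polynomials \cite{MV}. In particular, the
descriptions by minimal polynomials in \cite{DFO} convert to explicit input by
means of companion matrices.

\emph{Symbolic determinant identity testing} over $\PP$, or
$\mathrm{SDIT}(\PP)$, asks whether a square matrix of polynomials of degree at
most $1$ over $\PP$ has determinant zero. An explicit polynomial can be
written as such a determinant in polynomial time \cite{Valiant}. Hence
$\mathrm{SDIT}(\PP)$ is equivalent to the zero test for explicit polynomials.

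A subset of $\GL(n,\LL)$ has \emph{height at most $d$}, with
\emph{denominator} $\mu\neq0$, if $\mu$ and the entries of $\mu g$ are
polynomials of total degree at most $d$ for all $g$ in the subset. We take
$d\geq 1$. Put $R=\PP[x_1,\ldots,x_m][1/\mu]$. If $\mu(a)\neq0$, then $\phi_a$
denotes substitution of the point $a$ in $R$ and in matrices over $R$. A
finite group is generated as a monoid by any generating set; so it lies in
$\GL(n,R)$ if its generators have entries in $R$.

Replacing each $c\in\F$ by the matrix $c^\flat$ of multiplication by $c$ gives
an isomorphism of $G$ onto $G^\flat=\langle S^\flat\rangle\leq\GL(ne,\LL)$.
The product $\mu$ of all denominators in the input is a denominator for
$S^\flat$, and a height bound $d$ can be read off from the input. For explicit
input $d$ is polynomially bounded, and for compressed input $\log d$ is.

We often use the Schwartz--Zippel lemma \cite{Schwartz}: if $X$ is a finite
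subset of a field, then a non-zero polynomial of degree at most $D$ vanishes
on a proportion at most $D/|X|$ of $X^m$. We also need to construct extensions
of finite fields, and maximal ideals of finite-dimensional commutative
algebras over them. Both tasks reduce in deterministic polynomial time to
factoring polynomials over finite fields \cite{Shoup,Ronyai}. Factoring takes
Las Vegas polynomial time, and deterministic polynomial time if $p$ is fixed
\cite{Berlekamp}.

\section{Construction of faithful congruence homomorphisms}\label{Faithful}

\subsection{Bounding degrees}

For a matrix $g$ and a valuation $v$, let $v(g)$ be the least valuation of an
entry of $g$. The next lemma is related to the bounds on denominators in
\cite{BBR}, and to the ultrametric inequality for products of $n$ matrices in
\cite{Breuillard}.

\begin{lemma}\label{Lattice}
Let $v$ be a discrete valuation of $\F$ with value group $\Z$, and let
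$c\geq0$ be an integer. If $G$ is finite and $v(g_i)\geq-c$ for all $i$, then
$v(g)\geq-(n-1)c$ for all $g\in G$.
\end{lemma}
\begin{proof}
Let $O$ be the valuation ring, $\pi$ a uniformizer, and $\Lambda=O^n$. Then
$M=\sum_{g\in G}g\Lambda$ is the smallest $G$-invariant lattice containing
$\Lambda$. Choose a basis $u_1,\ldots,u_n$ of $M$ and integers
$0\leq a_1\leq\cdots\leq a_n$ such that the $\pi^{a_i}u_i$ form a basis of
$\Lambda$. Since $\pi M$ is invariant, it does not contain $\Lambda$; so
$a_1=0$.

Suppose that $a_{j+1}-a_j>c$ for some $j$. For $h\in S$ write
$hu_l=\sum_ih_{il}u_i$, with $h_{il}\in O$. From
$\pi^ch\Lambda\subseteq\Lambda$ we get $v(h_{il})\geq a_i-a_l-c$, which is
positive when $l\leq j<i$. Thus $S$ maps the lattice with basis
\[
u_1,\ldots,u_j,\ \pi u_{j+1},\ldots,\pi u_n
\]
into itself. This lattice is therefore $G$-invariant, and it contains
$\Lambda$ because $a_{j+1}\geq1$. That contradicts the minimality of $M$.
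Hence $a_n\leq(n-1)c$, and
$g\Lambda\subseteq M\subseteq\pi^{-(n-1)c}\Lambda$ for all $g\in G$.
\end{proof}

\begin{corollary}\label{Degree}
Suppose that $S\subseteq\GL(n,\LL)$ has height at most $d$, with denominator
$\mu$. If $G$ is finite then, for all $g\in G$, the entries of $\mu^{n-1}g$
are polynomials of degree at most $(n-1)d$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{Lattice} to the valuation $v$ at each irreducible polynomial,
with $c=v(\mu)$. This shows that $\mu^{n-1}g$ has polynomial entries. The
degree bound follows on taking $v=-\deg$ and $c=d-\deg\mu$.
\end{proof}

\subsection{Function fields}

For the rest of this section $\PP=\F_q$. Let $V_D$ be the space of polynomials
of degree at most $D$ in $\F_q[x_1,\ldots,x_m]$, where $D\geq1$. Its dimension
is $N(D)=\binom{D+m}{m}$. A point $a\in\overline{\F}_q^{\,m}$ is
\emph{$D$-generic} if no non-zero element of $V_D$ vanishes at $a$.

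Asgarli, Ghioca, and Reichstein \cite[Theorem 1.1]{AGR} for $q>2$, and
Asgarli, Love, and Yip \cite[Theorem 1.2]{ALY} for all $q$, prove that some
point of projective $m$-space over $\F_{q^{N(D)}}$ lies on no hypersurface of
degree $D$ defined over $\F_q$. Such a point is not at infinity. So there is a
$D$-generic point with coordinates in $\F_{q^{N(D)}}$.

\begin{theorem}\label{Sharp}
Let $n\geq2$, $d\geq1$, $m\geq1$, and $N=\binom{(n-1)d+m}{m}$. Let
$\mathcal{G}$ be the set of finite subgroups of
$\GL(n,\F_q(x_1,\ldots,x_m))$ that have a generating set of height at most $d$.
\begin{itemize}
\item[{\rm (i)}] If $a$ is $(n-1)d$-generic, then $\phi_a$ is defined and
injective on every group in $\mathcal{G}$. In particular, one substitution
embeds all these groups in $\GL(n,q^N)$.
\item[{\rm (ii)}] If $dm>1$, then some group in $\mathcal{G}$ is not
isomorphic to a subgroup of $\GL(n,Q)$ for any prime power $Q<q^N$.
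\end{itemize}
\end{theorem}
\begin{proof}
Put $D=(n-1)d$. A denominator $\mu$ lies in $V_D$, so $\mu(a)\neq0$. If
$g\neq1_n$ belongs to the group, then $\mu^{n-1}(g-1_n)$ has a non-zero entry,
which lies in $V_D$ by Corollary~\ref{Degree}. Hence $\phi_a(g)\neq1_n$. This
proves (i).

Let $U$ be generated by all $1_n+fE_{i,i+1}$, where $f\in V_d$ and
$1\leq i<n$. Its elements are unitriangular with entries in $V_D$, so $U$ is a
$p$-group in $\mathcal{G}$. For $2\leq i<n$ we have
\begin{equation}\label{Commutator}
[\,1_n+\alpha E_{1i},\ 1_n+\beta E_{i,i+1}\,]=1_n+\alpha\beta E_{1,i+1}.
\end{equation}
Products of $n-1$ elements of $V_d$ generate $V_D$ additively. Therefore the
term $\gamma_{n-1}(U)$ of the lower central series contains the elementary
abelian group $Z=\{1_n+fE_{1n}\mid f\in V_D\}$ of order $q^N$.

Suppose that $U$ embeds in $\GL(n,Q)$. If $p\nmid Q$ then the image of $Z$ is
diagonalizable over $\overline{\F}_Q$, so has rank at most $n$. But
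$N\geq D+m>n$ since $dm>1$. Thus $Q$ is a power of $p$, and by Sylow's theorem
$U$ embeds in the unitriangular subgroup of $\GL(n,Q)$. The term
$\gamma_{n-1}$ of that group has order $Q$. Hence $Q\geq q^N$.
\end{proof}

\begin{corollary}\label{NoPoly}
If $m$ is unbounded, then no polynomial-time algorithm writes down an
isomorphic copy of every finite input group as a matrix group over a finite
field.
\end{corollary}
\begin{proof}
Take $q=p$, $d=1$, and $m=n-1$. Then $U$ is generated by the $n(n-1)$ matrices
$1_n+fE_{i,i+1}$ with $f\in\{1,x_1,\ldots,x_m\}$. If $U$ embeds in
$\GL(n',Q)$, then $(n')^2\log_2Q\geq\log_2|Z|\geq\binom{2n-2}{n-1}\geq2^{n-1}$.
\end{proof}

The existence of generic points over finite fields is proved in
\cite{AGR,ALY} by counting. We construct them by raising a rank one step at a
time, a device familiar from matrix completion.

\begin{proposition}\label{Generic}
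Let $N=N(D)$, and let $q'$ be the least power of $q$ greater than $DN$. A
$D$-generic point over the field of size $(q')^N$ can be found in time
polynomial in $N$ and $\log q$, deterministically apart from polynomial
factorization.
\end{proposition}
\begin{proof}
Construct $\F_{q'}$ and its extension $\E$ of degree $N$. Let $V$ be the space
of polynomials of degree at most $D$ over $\F_{q'}$. Evaluation at $a\in\E^m$
is an $\F_{q'}$-linear map $V\rightarrow\E$ between spaces of dimension $N$.
Suppose that its image $W$ has dimension $\rho<N$. It suffices to find a point
at which evaluation has greater rank; we may then start at $a=0$ and repeat at
most $N$ times.

By linear algebra, find a non-zero $f$ of least degree in the kernel. It is
not constant. Nor is it a $p$th power, since its $p$th root would also lie in
the kernel. As $\F_{q'}$ is perfect, some partial derivative $\partial_jf$ is
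non-zero, and $\partial_jf(a)\neq0$ by the choice of $f$. Choose
$\lambda\in\E$ such that $\lambda\,\partial_jf(a)\notin W$, and choose
$f_1,\ldots,f_\rho\in V$ whose values at $a$ form a basis of $W$.

Let $a(z)$ be the result of adding $\lambda z$ to the $j$th coordinate of $a$,
where $z$ is an indeterminate. A basis of $\E$ identifies $\E[z]$ with
$\F_{q'}[z]^N$. The vectors
\[
f_1(a(z)),\ \ldots,\ f_\rho(a(z)),\ f(a(z))/z
\]
are linearly independent at $z=0$, where the last one equals
$\lambda\,\partial_jf(a)$. So one of their minors of size $\rho+1$ is a
non-zero polynomial, of degree less than $DN$. Among any $DN$ non-zero
elements of $\F_{q'}$ there is a non-root $z_0$ of this minor. Evaluation at
$a(z_0)$ has rank at least $\rho+1$.
\end{proof}

Thus the field of Theorem~\ref{Sharp} is attained constructively if $q>DN$.
For smaller $q$, its degree over $\F_q$ is exceeded by a factor $O(\log N)$.

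\subsection{Algebraic function fields}

Now let $e\geq1$ be arbitrary. Let $\mu$, $d$, and $R$ belong to $S^\flat$, as
in Section~\ref{Input}. The $R$-span $\mathcal{O}$ of the given basis of $\F$
is a ring that contains the entries of the $g_i$.

\bigskip

$\tt FaithfulImage$

\vspace*{1mm}

Input: $S\subseteq\GL(n,\F)$ such that $G$ is finite, where
$\mathrm{char}\,\F>0$.

Output: an isomorphic copy of $G$ of degree $n$ over a finite field.

\begin{enumerate}
\item $D:=e(ne-1)d$.
\item Find a $D$-generic point $a$ over a finite field $\E$, by
Proposition~\ref{Generic}.
\item Let $B$ be the $e$-dimensional $\E$-algebra obtained by substituting $a$
in the multiplication table of $\F$. Find a maximal ideal $\mathfrak{m}$ of
$B$.
\item Return the images of $g_1,\ldots,g_r$ under
$\Phi:\mathcal{O}\rightarrow B\rightarrow B/\mathfrak{m}$.
\end{enumerate}

\begin{theorem}\label{Copy}
$\tt FaithfulImage$ is correct. It is deterministic apart from polynomial
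factorization, and runs in time polynomial in the input length and $N(D)$. In
particular, for explicit input and bounded $m$ it takes Las Vegas polynomial
time, and deterministic polynomial time if $p$ is also fixed.
\end{theorem}
\begin{proof}
Since $\deg\mu\leq D$ we have $\mu(a)\neq0$, so $\Phi$ is a ring homomorphism.
Let $g\in G$, $g\neq1_n$, and let $c\in\mathcal{O}$ be a non-zero entry of
$g-1_n$. Then $\det c^\flat\neq0$, because $\F$ is a field. By
Corollary~\ref{Degree} applied to $G^\flat$, the polynomial
$\mu^{e(ne-1)}\det c^\flat$ lies in $V_D$. So it does not vanish at $a$. Now
$\phi_a(c^\flat)$ is the matrix of multiplication by the image of $c$ in $B$.
That image is therefore a unit, and $\Phi(g)\neq1_n$.

The running time follows from Proposition~\ref{Generic}, and
$N(D)\leq(D+1)^m$ gives the last assertion.
\end{proof}

\section{Algorithms for finiteness}\label{Finiteness}

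Call an element of a field \emph{constant} if it is algebraic over the prime
field. Until Section~\ref{Bits}, $\F$ may be any field whose constants have
degree at most $k$ over the prime field. The constants then form an extension
of degree at most $k$. Every finitely generated field has such a bound $k$.
A \emph{field operation} is an arithmetic operation or a zero test.

\subsection{Preliminaries: characteristic polynomials and traces}

A \emph{word} is a product of generators, without inverses. A basis of the
unital algebra generated by a list of matrices is found by \emph{spinning}.
Start with the identity, and adjoin the product of a basis element and a
generator whenever it lies outside the current span. The result consists of
words of length less than the dimension of the algebra.

The next lemma is a form of the Brauer--Nesbitt theorem. The test that it
justifies is essentially that of Derksen and Makam \cite{DM}.

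\begin{lemma}\label{BN}
Let $S$ and $S'$ be lists of $r$ matrices in $\mathrm{Mat}(n,\F)$. Let $A$ be
the span of the pairs $(w(S),w(S'))$, where $w$ runs over all words. If the
two components have the same characteristic polynomial for each element of
some basis of $A$, then they do so for every element of $A$.
\end{lemma}
\begin{proof}
We may assume that $\F$ is algebraically closed. The components define
$A$-modules $V$ and $V'$. Let $L_1,\ldots,L_s$ be the simple $A$-modules up to
isomorphism, and let $c_i$ be the multiplicity of $L_i$ as a composition
factor of $V$ minus its multiplicity in $V'$. It suffices to show that every
$c_i$ is zero.

If not, write $c_i=\kappa c_i'$, where $\kappa=1$ in characteristic zero,
$\kappa$ is a power of $p$ in characteristic $p$, and some integer $c_i'$ is
non-zero in $\F$. For $b$ in the given basis, the rational function
\[
u_b(t)=\prod_i\det(1-tb\mid L_i)^{c_i'}
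\]
satisfies $u_b^\kappa=1$. Hence $u_b=1$, and the coefficient of $t$ gives
$\sum_ic_i'\,\tr(b\mid L_i)=0$. By linearity this holds for all $b\in A$. That
is impossible, since $A$ maps onto $\prod_i\mathrm{End}_\F(L_i)$.
\end{proof}

Let ${\tt SameCharPolys}(S,S')$ be the procedure that spins a basis of $A$ and
compares characteristic polynomials on it. It decides whether $w(S)$ and
$w(S')$ have the same characteristic polynomial for all $w$. It uses a number
of field operations polynomial in $n$ and $r$, and the basis words have length
less than $2n^2$.

\begin{lemma}\label{Constant}
If $\mathrm{char}\,\F=p>0$, then $G$ is finite if and only if the
characteristic polynomial of every word in $S$ has constant coefficients.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, if the coefficients are constant then the
eigenvalues are roots of unity. A power of the word is then unipotent, so the
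word has finite order. Thus every element of $G$ is a word, and $G$ is
periodic. A finitely generated periodic linear group is finite by Schur's
theorem \cite[Chapter 4]{Wehrfritz}.
\end{proof}

In characteristic zero we must identify traces as algebraic numbers, using
only field operations.

\begin{lemma}\label{Traces}
Let $\mathrm{char}\,\F=0$. Given $k$ and $h_1,\ldots,h_s\in\GL(n,\F)$, a
deterministic algorithm either finds that some $h_i$ has infinite order, or
constructs a number field $\K$ and elements of $\K$ that map to the $\tr(h_i)$
under an embedding $\K\rightarrow\F$. The number of field and bit operations
is polynomial in $n$, $s$, and $k$.
\end{lemma}
\begin{proof}
If $h_i$ has finite order then its eigenvalues are roots of unity of degree at
most $nk$ over $\Q$. A root of unity of order $u$ has degree at least
$\sqrt{u/2}$, so their orders are at most $2n^2k^2$. By repeated gcd
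computations, write the characteristic polynomial of $h_i$ as a product of
monic non-constant polynomials $f\in\F[t]$, each dividing the $u$th cyclotomic
polynomial for some $u\leq2n^2k^2$. If this fails then $h_i$ has infinite
order.

Fix such $f$ and $u$, and let $c\in\F$ be the sum of the roots of $f$. Start
with $f_0=f$ and $J=\emptyset$. For $j=1,\ldots,u$ in turn, if
$\gcd(f_0(t),f(t^j))$ is non-constant, replace $f_0$ by this gcd and put $j$
in $J$. Any root $\zeta$ of the final $f_0$ has order $u$, and satisfies
$f(\zeta^j)=0$ exactly when $j\in J$. Hence $c=\sum_{j\in J}\zeta^j$. We can
therefore compute the minimal polynomial of $c$ over $\Q$ in the $u$th
cyclotomic field.

We now have at most $ns$ algebraic integers $c\in\F$ with known minimal
polynomials. Their conjugates have absolute value at most $n$, and each
$\tr(h_i)$ is a known sum of them. Adjoin them to $\Q$ one at a time. If
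$\Q(\theta)\subseteq\F$ is the current field, factor the minimal polynomial of
$c$ over $\Q(\theta)$ by \cite{Lenstra}, and find the factor that vanishes at
$c$ by evaluation in $\F$. If it is linear then it expresses $c$ in terms of
$\theta$. Otherwise it defines $\Q(\theta,c)$, and we replace $\theta$ by a
primitive element $\theta+jc$ with $1\leq j\leq k^2$.

There are at most $\log_2k$ replacements. So, starting from $\theta=0$, each
$\theta$ is an algebraic integer of degree at most $k$ whose conjugates have
absolute value at most $nk^2\log_2k$. All data thus have polynomial size. A
second pass expresses every $c$ in terms of the final $\theta$.
\end{proof}

\subsection{Testing finiteness}

In characteristic zero we recover the regular representation of the enveloping
algebra from its trace form. This idea goes back to Burnside; enveloping
algebras are also the basis of \cite{RTB,DF}. The point here is that the size
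of the recovered matrices does not depend on the size of the input entries. We
then call the algorithm of Babai, Beals, and Rockmore \cite{BBR}, which
decides finiteness over a given number field in deterministic polynomial time.

\bigskip

$\tt IsFiniteByTraces$

\vspace*{1mm}

Input: $S\subseteq\GL(n,\F)$, $p=\mathrm{char}\,\F$, and $k$.

Output: $\tt true$ or $\tt false$, according to whether $G$ is finite.

\begin{enumerate}
\item If $p>0$, let $S_j$ be obtained from $S$ by raising all entries to the
power $p^j$. Return $\tt true$ if ${\tt SameCharPolys}(S,S_j)$ holds for some
$j$, $1\leq j\leq k$, and $\tt false$ otherwise.
\item Spin a basis $b_1,\ldots,b_\delta$ of the $\F$-algebra $A$ generated by
$S$.
\item Apply Lemma~\ref{Traces} to all $b_ib_j$ and $b_ig_lb_j$. If it finds an
element of infinite order, return $\tt false$. Otherwise obtain
$T=(\tr(b_ib_j))_{i,j}$ and $T_l=(\tr(b_ig_lb_j))_{i,j}$ as matrices over $\K$.
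\item If $T$ is singular, return $\tt false$.
\item Return the answer of \cite{BBR} for
$\langle T^{-1}T_1,\ldots,T^{-1}T_r\rangle\leq\GL(\delta,\K)$.
\end{enumerate}

\begin{theorem}\label{Operations}
$\tt IsFiniteByTraces$ is correct and deterministic. The number of field and
bit operations is polynomial in $n$, $r$, $k$, and $\log(p+2)$.
\end{theorem}
\begin{proof}
Let $p>0$. Then ${\tt SameCharPolys}(S,S_j)$ holds exactly when every
coefficient $c$ of the characteristic polynomial of every word satisfies
$c^{p^j}=c$. The constants of $\F$ form a field of size $p^j$ for some
$j\leq k$. So step (1) is correct by Lemma~\ref{Constant}.

Let $p=0$. The radical of the trace form on $A$ is an ideal. Its elements $b$
satisfy $\tr(b^j)=0$ for all $j\geq1$, and so are nilpotent. If $G$ is finite
then $A$ is semisimple, so this ideal is zero. This justifies step (4). Next,
let $M_l$ be the matrix of left multiplication by $g_l$ on $A$. Then
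$T_l=TM_l$. Since $1_n\in A$, the action of $G$ on $A$ is faithful. Hence the
group in step (5) is isomorphic to $G$.

The bound on the cost follows from $\delta\leq n^2$ and Lemma~\ref{Traces}.
\end{proof}

\subsection{Bit complexity}\label{Bits}

We return to the conventions of Section~\ref{Input}. After replacing $S$ by
$S^\flat$ we may assume that $\F=\LL$, whose field of constants is $\PP$. The
test then simplifies as follows.

If $\PP=\F_q$, take new indeterminates $y=(y_1,\ldots,y_m)$. An element $c$ of
$\LL$ is constant exactly when $c(x)=c(y)$. By Lemma~\ref{Constant}, $G$ is
finite if and only if ${\tt SameCharPolys}(S(x),S(y))$ holds.

If $\PP=\Q$, then an element of finite order has as its trace an integer in
$[-n,n]$. So in step (3) we just compare each trace with these integers, and
return $\tt false$ if there is no match.

We simulate these tests at random points, in the manner of \cite{Schwartz,IM}.

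\begin{theorem}\label{Random}
There is a randomized polynomial-time algorithm that, given $\F$ and $S$ in
compressed form, always returns $\tt true$ if $G$ is finite, and returns
$\tt false$ with probability at least $1/2$ if $G$ is infinite.
\end{theorem}
\begin{proof}
We will need a finite field or a random prime. The search for it is cut off
after polynomial time, so that it fails with probability at most $1/4$. If it
fails, or if $\mu$ maps to zero, we return $\tt true$.

Suppose that $\PP=\F_q$. Take an extension $\E$ of $\F_q$ of least size
subject to $|\E|\geq4(4n^3+2)d$. Choose $a,b\in\E^m$ independently and
uniformly, and return ${\tt SameCharPolys}(\phi_a(S),\phi_b(S))$. If $G$ is
finite then the answer is $\tt true$. If not, then the characteristic
polynomial of some word of length less than $2n^2$ has a non-constant
coefficient $c$. With $t=2n^3$, the element $f=\mu^tc$ is a polynomial of
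degree at most $td$. The answer is $\tt false$ unless $(a,b)$ is a zero of
\[
\mu(x)\mu(y)\bigl(f(x)\mu(y)^t-f(y)\mu(x)^t\bigr).
\]
This polynomial is non-zero, of degree at most $(4n^3+2)d$. So it vanishes
with probability at most $1/4$.

Suppose that $\PP=\Q$. Consider the run of steps (2) and (3) over $\LL$, with
field elements stored as quotients of compressed integer polynomials. Let
$\Pi$ be the product of $\mu$ and all non-zero numerators and denominators
that occur. Then $\Pi$ is computed from $1$ and the $x_i$ by a straight-line
program of length at most $t$, where $t$ is a known polynomial in the input
length. Choose $a\in\{1,\ldots,2^{t+3}\}^m$ uniformly. Since
$\deg\Pi\leq2^t$, we have $\Pi(a)\neq0$ with probability at least $7/8$. In
that case $\Pi(a)$ has at most $\log_2|\Pi(a)|\leq(t+3)2^t$ prime divisors. A
random prime $\ell>2n$ of suitable bit length $O(t)$ avoids them with
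probability at least $7/8$.

Let $\phi:\Z[x_1,\ldots,x_m][1/\mu]\rightarrow\F_\ell$ be substitution of $a$
modulo $\ell$. Our algorithm runs steps (2) and (3) on $\phi(S)$, and steps
(4) and (5) over $\Q$ on the integer matrices so obtained. If $\phi(\Pi)\neq0$
then every zero test has the same outcome as over $\LL$, and the answer is
correct.

It remains to show that a finite $G$ is accepted whenever $\phi$ is defined.
The $\ell$th cyclotomic polynomial is irreducible over $\LL$ and has degree
greater than $n$, so $\ell\nmid|G|$. The characteristic polynomials of
elements of $G$ lie in $\Z[t]$, so the Brauer character of $g\mapsto\phi(g)$
is the character $\chi$ of $G$. As $\ell\nmid|G|$, the ordinary and modular
irreducible characters coincide \cite[Theorem 15.13]{Isaacs}. Thus $A$ and the
$\F_\ell$-span of $\phi(G)$ both have dimension $\sum\psi(1)^2$, where $\psi$
runs over the distinct irreducible constituents of $\chi$. The words found by
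spinning $\phi(S)$ are independent over $\LL$, and therefore form a basis of
$A$. Their traces, and the others in step (3), are recovered correctly because
$\ell>2n$. So the answer is $\tt true$.
\end{proof}

\begin{remark}
In positive characteristic, Theorems~\ref{Operations} and \ref{Random} also
hold for matrix semigroups, the setting of \cite{Ivanyos}. The tests never
invert a generator, and Lemma~\ref{Constant} remains true because a finitely
generated periodic matrix semigroup over a field is finite \cite{MZ}.
\end{remark}

\begin{theorem}\label{Equivalence}
Fix $\PP=\Q$ or $\PP=\F_q$, and let $m$ be unbounded. The following problems
are equivalent under deterministic polynomial-time Turing reductions:
\begin{itemize}
\item[{\rm (i)}] $\mathrm{SDIT}(\PP)$;
\item[{\rm (ii)}] deciding finiteness of $G$, for explicit input;
\item[{\rm (iii)}] deciding whether a single element of $\GL(n,\LL)$, whose
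entries are polynomials of degree at most $1$, has finite order.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (iii) is a special case of (ii). To reduce (ii) to (i), use the
simplified tests above. They ask only whether certain words, or pairs of
words, are linearly independent; whether two characteristic polynomials agree;
and whether a trace equals an integer. All words have length $O(n^2)$. After
clearing denominators, their entries are explicit polynomials of polynomial
size. The rows of a matrix $X$ are independent if and only if
$\det(XY)\neq0$, where $Y$ is a matrix of new indeterminates with the shape of
the transpose of $X$. So each question is a zero test for one explicit
polynomial.

To reduce (i) to (iii), let $f=A_1\cdots A_s$ be explicit. We may assume that
$s\geq2$. Say $A_j$ has size $n_{j-1}\times n_j$, so that $n_0=n_s=1$. We
construct a matrix $g$ that has finite order if and only if $f=0$.

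Let $\PP=\F_q$, and let $z$ be a new indeterminate. Form a matrix $C$ with
blocks indexed modulo $s$. Its $(0,1)$ block is $zA_1$, its $(j-1,j)$ block is
$A_j$ for $2\leq j\leq s$, and its other blocks are zero. In the weighted
directed graph of $C$, every cycle has length $s$ and passes through the
single vertex of block $0$. The weights of the cycles sum to $zf$. Hence, if
$C$ has degree $n$, then $\det(t1_n-C)=t^n-zft^{n-s}$. Put $g=1_n-C$. If $f=0$
then $g$ is unipotent, so has finite order. Otherwise $\det g=1-zf$ is
transcendental over $\F_q$, and $g$ is invertible of infinite order.

Let $\PP=\Q$, and let $\zeta$ be a primitive $s$th root of unity. Let $g$ be
block upper bidiagonal, with diagonal blocks $\zeta^j1_{n_j}$ for
$0\leq j\leq s$, and with $(j-1,j)$ block $A_j$. For $i<j$, the $(i,j)$ block
of $g^s$ is $c_{ij}A_{i+1}\cdots A_j$, where $c_{ij}$ is the coefficient of
$t^{s-(j-i)}$ in
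\[
\prod_{l=i}^j(1-\zeta^lt)^{-1}.
\]
If $j-i<s$, then this product is $u(t)/(1-t^s)$ for a polynomial $u$ of degree
$s-(j-i)-1$; so $c_{ij}=0$. Also $c_{0s}=1$. Therefore $g^s=1_n+fE_{1n}$,
where $n$ is the degree of $g$, and $g$ has finite order exactly when $f=0$.
Restricting scalars from $\Q(\zeta)$ to $\Q$ gives an instance of (iii).
\end{proof}

\section{Order and membership}\label{Order}

In this section $\PP=\F_q$ and $G$ is finite.

\subsection{Cost in terms of the group order}

The field in Theorem~\ref{Sharp} serves all groups of given height at once.
For an individual group a much smaller field may do. Let $\tt Order$ be an
oracle for the order of a matrix group over a finite field. In odd
characteristic it can be realized in randomized polynomial time, given integer
factorization and discrete logarithms \cite{BBS}.

\begin{theorem}\label{Output}
Given $\tt Order$, there are randomized algorithms for compressed input that
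compute $|G|$, construct an isomorphic copy of $G$ of degree $n$ over a finite
field, and test membership in $G$. They err with probability at most
$\varepsilon$, and run in expected time polynomial in the input length,
$\log|G|$, and $\log(1/\varepsilon)$.
\end{theorem}
\begin{proof}
If $h\in\GL(n,\F)$ is to be tested for membership, include it when defining
$\mu$ and $d$. Put $D=ne^2d$. Let $\E_1$ be the smallest extension of $\F_q$
with $|\E_1|\geq4D/\varepsilon$, and let $|\E_{j+1}|=|\E_j|^2$. At stage $j$,
choose $a,b\in\E_j^m$ independently and uniformly. If $\mu(a)\mu(b)\neq0$,
compare the orders of $\phi_a(G^\flat)$ and $(\phi_a\times\phi_b)(G^\flat)$.
If they agree, stop and return that number. In all other cases go to the next
stage.

Suppose that $\phi_a$ is not injective on $G^\flat$, and fix a non-trivial
element of its kernel. We can stop only if $\phi_b$ also kills this element.
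By Corollary~\ref{Degree}, that has probability at most $D/|\E_j|$. So the
probability of a wrong answer is at most $\sum_jD/|\E_j|\leq\varepsilon/2$.

On the other hand, we stop if $\mu(a)\mu(b)\neq0$ and $\phi_a$ is injective.
Thus stage $j$ fails to stop with probability at most $(|G|+1)D/|\E_j|$. If
$j_0$ is the first stage at which this bound is at most $1/2$, then at stage
$j_0+i$ it is at most $2^{-2^i}$. The cost of stage $j$ is polynomial in the
input length and $\log|\E_j|$. This gives the expected running time.

Once $|G|$ is known, choose $a\in\E^m$ uniformly, where $\E$ is the smallest
extension of $\F_q$ with $|\E|\geq2(|G|+1)D/\varepsilon$. The proof of
Theorem~\ref{Copy} required only that $a$ is not a zero of $\mu$, nor of one
polynomial of degree at most $D$ for each non-trivial element of $G$. So steps
(3) and (4) of $\tt FaithfulImage$ give an isomorphic copy with probability at
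least $1-\varepsilon/2$.

Likewise, if $g\in G$ and $g\neq h$, then $\mu^{ne}(h^\flat-g^\flat)$ has a
non-zero polynomial entry of degree at most $D$. With probability at least
$1-\varepsilon/2$, therefore, $\phi_a$ is defined and $h\in G$ is equivalent
to $\phi_a(h^\flat)\in\phi_a(G^\flat)$. The latter is decided by checking
invertibility and comparing two orders.
\end{proof}

The problem solved by $\tt Order$ is a special case of computing $|G|$, so
that part of Theorem~\ref{Output} assumes no more than is necessary. We have
not shown that the copy alone can be constructed within the same time bound
without the oracle.

\subsection{Cost in terms of the input length}

Corollary~\ref{NoPoly} leaves open whether membership can be tested quickly by
a method that avoids isomorphic copies. The next theorem rules this out,
unless all of PSPACE is tractable. Its lower bound uses the standard encoding
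of computations by binomial ideals; see \cite{Mayr} for homogeneous ideal
membership.

\begin{theorem}\label{Pspace}
For each prime $p$, membership in finite matrix groups over finitely generated
fields of characteristic $p$ is PSPACE-complete, for explicit or compressed
input. It is already hard for unitriangular groups whose generators have
polynomial entries of degree at most $2$ over $\F_p$.
\end{theorem}
\begin{proof}
For the upper bound we may assume that $\F=\LL$. Let $h$ be the candidate, and
let $S\cup\{h\}$ have height at most $d$, with denominator $\mu$. Take the
smallest extension $\E$ of $\F_q$ with $|\E|>(n+1)d$, and put
$X=\{a\in\E^m\mid\mu(a)\neq0\}$. If $\phi_a(h)$ is singular for some $a\in X$
then $h\notin G$. Otherwise each $g\in G\cup\{h\}$ permutes $X\times\E^n$, by
$(a,u)\mapsto(a,\phi_a(g)u)$.

If $h$ induces the same permutation as $g\in G$, then $\mu^{n+1}(h-g)$
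vanishes on $\E^m$. By Corollary~\ref{Degree} its entries are polynomials of
degree less than $|\E|$, so $h=g$. We thus have a membership problem for a
permutation group of singly exponential degree, each bit of which is
computable in polynomial space. Membership in permutation groups lies in NC
\cite{BLS}, and hence is decidable in polylogarithmic space. Composing the two
computations takes polynomial space.

For hardness, take a deterministic one-tape machine that runs in polynomial
space, and an input to it. We may assume that it stays within $s\geq3$ cells,
moves its head at every step, and accepts exactly by reaching a prescribed
configuration $v$ that has no successor. A configuration is a string
$w=w_1\cdots w_s$ in which exactly one letter carries the state. A transition
replaces two adjacent letters $\sigma\tau$ by $\sigma'\tau'$, where each pair
has exactly one letter carrying a state.

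Introduce an indeterminate $x_{i,\sigma}$ for each position $i$ and letter
$\sigma$, and put $x_w=\prod_ix_{i,w_i}$. Let $I$ be the ideal over $\F_p$
generated by the binomials
\begin{equation}\label{Binomial}
x_{i,\sigma}x_{i+1,\tau}-x_{i,\sigma'}x_{i+1,\tau'}
\end{equation}
for all transitions and all $i<s$. Let $u$ be the initial configuration. If
the machine accepts, then $x_u-x_v\in I$ by summing over its steps.

Conversely, define a linear functional $\lambda$ on forms of degree $s$. It
takes the value $1$ on $x_w$ if $w$ is a configuration from which $v$ is
reached, including $v$ itself, and $0$ on all other monomials. Multiply
\eqref{Binomial} by a monomial of degree $s-2$. Either neither term is the
monomial of a configuration, or the terms belong to a configuration and its
unique successor. In both cases $\lambda$ takes equal values on them. So
$\lambda$ vanishes on the degree $s$ part of $I$. If $x_u-x_v\in I$ then
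$\lambda(x_u)=1$, and the machine accepts.

Now let $G$ be generated by the matrices $1_s+fE_{12}$, for $f$ as in
\eqref{Binomial}, and $1_s+xE_{i,i+1}$, for $x$ an indeterminate and
$2\leq i<s$. It is finite by Lemma~\ref{Constant}. Modulo $I$, every element
of $G$ has first row $(1,0,\ldots,0)$. By \eqref{Commutator}, $G$ contains
$1_s+zfE_{1s}$ for each such $f$ and each monomial $z$ of degree $s-2$. These
products $zf$ generate the degree $s$ part of $I$ additively. Therefore
$1_s+(x_u-x_v)E_{1s}$ lies in $G$ if and only if $x_u-x_v\in I$; that is, if
and only if the machine accepts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGR} S. Asgarli, D. Ghioca, and Z. Reichstein, \emph{Linear system of
hypersurfaces passing through a Galois orbit}, arXiv:2310.10361.

\bibitem{ALY} S. Asgarli, J. Love, and C. H. Yip, \emph{Hypersurfaces passing
through the Galois orbit of a point}, arXiv:2501.01906.

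\bibitem{BBR} L. Babai, R. Beals, and D. N. Rockmore, \emph{Deciding
finiteness of matrix groups in deterministic polynomial time}, Proc. ISSAC
1993, 117--126.

\bibitem{BBS} L. Babai, R. Beals, and \'A. Seress, \emph{Polynomial-time
theory of matrix groups}, Proc. STOC 2009, 55--64.

\bibitem{BLS} L. Babai, E. M. Luks, and \'A. Seress, \emph{Permutation groups
in NC}, Proc. STOC 1987, 409--420.

\bibitem{Berlekamp} E. R. Berlekamp, \emph{Factoring polynomials over large
finite fields}, Math. Comp. \textbf{24} (1970), 713--735.

\bibitem{Breuillard} E. Breuillard, \emph{On the joint spectral radius},
arXiv:2103.09089.

\bibitem{DM} H. Derksen and V. Makam, \emph{Algorithms for orbit closure
separation for invariants and semi-invariants of matrices}, Algebra Number
Theory \textbf{14} (2020), 2791--2813.

\bibitem{DF} A. S. Detinko and D. L. Flannery, \emph{On deciding finiteness of
matrix groups}, J. Symbolic Comput. \textbf{44} (2009), 1037--1043.

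\bibitem{DFO09} A. S. Detinko, D. L. Flannery, and E. A. O'Brien,
\emph{Deciding finiteness of matrix groups in positive characteristic},
J. Algebra \textbf{322} (2009), 4151--4160.

\bibitem{DFO} A. S. Detinko, D. L. Flannery, and E. A. O'Brien,
\emph{Recognizing finite matrix groups over infinite fields}, J. Symbolic
Comput. \textbf{50} (2013), 100--109; arXiv:1905.04704.

\bibitem{IM} O. H. Ibarra and S. Moran, \emph{Probabilistic algorithms for
deciding equivalence of straight-line programs}, J. ACM \textbf{30} (1983),
217--228.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups},
Academic Press, 1976.

\bibitem{Ivanyos} G. Ivanyos, \emph{Deciding finiteness for matrix semigroups
over function fields over finite fields}, Israel J. Math. \textbf{124} (2001),
185--188.

\bibitem{KI} V. Kabanets and R. Impagliazzo, \emph{Derandomizing polynomial
identity tests means proving circuit lower bounds}, Comput. Complexity
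\textbf{13} (2004), 1--46.

\bibitem{Lenstra} A. K. Lenstra, \emph{Factoring polynomials over algebraic
number fields}, Proc. EUROCAL 1983, 245--254.

\bibitem{MV} M. Mahajan and V. Vinay, \emph{Determinant: combinatorics,
algorithms, and complexity}, Chicago J. Theoret. Comput. Sci. (1997),
Article 5.

\bibitem{Mayr} E. W. Mayr, \emph{Some complexity results for polynomial
ideals}, J. Complexity \textbf{13} (1997), 303--325.

\bibitem{MZ} R. McNaughton and Y. Zalcstein, \emph{The Burnside problem for
semigroups}, J. Algebra \textbf{34} (1975), 292--299.

\bibitem{RTB} D. N. Rockmore, K.-S. Tan, and R. Beals, \emph{Deciding
finiteness for matrix groups over function fields}, Israel J. Math.
\textbf{109} (1999), 93--116.

\bibitem{Ronyai} L. R\'onyai, \emph{Computing the structure of finite
algebras}, J. Symbolic Comput. \textbf{9} (1990), 355--373.

\bibitem{Schwartz} J. T. Schwartz, \emph{Fast probabilistic algorithms for
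verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

\bibitem{Shoup} V. Shoup, \emph{New algorithms for finding irreducible
polynomials over finite fields}, Math. Comp. \textbf{54} (1990), 435--447.

\bibitem{Valiant} L. G. Valiant, \emph{Completeness classes in algebra},
Proc. STOC 1979, 249--261.

\bibitem{Wehrfritz} B. A. F. Wehrfritz, \emph{Infinite linear groups},
Springer, 1973.

\end{thebibliography}

\end{document}
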